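\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\weak}{\rightsquigarrow}
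\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sbl}{\mathrm{s}}
\newcommand{\cbl}{\mathrm{c}}
\newcommand{\flo}[1]{\lfloor #1\rfloor}

\begin{document}

\title{\Large A Short Proof of Bootstrap Consistency\\ for Circular Block Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ucher and Staud showed that resampling circular block maxima consistently estimates the
distribution of empirical means of sliding, and of circular, block maxima from a stationary
time series. We give a short, self-contained proof of this theorem, including the central
limit theorems on which it rests. The variances are found by counting overlaps of windows,
and all limit laws come from one recursion for characteristic functions. Poissonization,
multiplier central limit theorems and big-block-small-block arguments are not needed, and
the mixing and moment assumptions can be relaxed. We also make explicit a continuity and a
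non-degeneracy requirement that the original proof uses tacitly, and show by example that
neither can be dropped.
\end{abstract}

\noindent\textit{Keywords.} Block Bootstrap; Characteristic Functions; Circular and Sliding
Block Maxima; Strong Mixing.

\smallskip
\noindent\textit{MSC subject classifications.} Primary 62F40, 62G32; Secondary 60F05.

\tableofcontents

\section{Introduction}

Many questions about the extremes of a stationary time series $(\bm X_t)_{t\in\Z}$ in $\R^d$
concern the law of the componentwise maximum of $r$ consecutive observations, with $r$ large.
Given $n$ observations, this law can be estimated from the maxima over $n/r$ disjoint
stretches of length $r$, or from the maxima over all stretches of that length. The second,
sliding, version is more efficient \citep{BucSeg18,ZouVolBuc21}. Its variance is harder to
assess, however, and is underestimated when the sliding maxima are resampled in groups of
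$kr$ with $k$ fixed. \citet{BucSta26}, henceforth BS, found a remedy: cut the sample into
$m=n/(kr)$ blocks, close each block to a circle, compute the sliding maxima around each
circle, and resample the circles. Their main result, Theorem~4.1, says that this scheme is
consistent for every fixed $k\ge2$, for means of both sliding and circular maxima.

The proof in BS has several layers. Joint limits of two circular maxima are derived case by
case, and the resulting covariances are integrated. Big and small blocks of blocks then give
a central limit theorem for the circular mean. Variants of that argument are required for
the sliding mean \citep[see also][]{BucZan23,BucSta24} and for sums with independent
multipliers. Next, the multinomial bootstrap weights are coupled with Poisson weights, and
the coupling error is bounded. Finally, a lemma of \citet{BucKoj19} turns joint convergence
of two bootstrap replicates into conditional convergence. We know of no other proof.

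The purpose of this note is to replace these layers by two observations. The first is that
the limiting covariance of two maxima depends on their index sets only through the size of
the overlap, and that a window has the same overlaps on a circle of length at least $2r$ as
on the line. The second concerns the $m$ block sums $Y_1,\dots,Y_m$ which make up an
empirical mean, and which are nearly $1$-dependent. With $\Delta_j=e^{\ii Y_j}-1$ and
$\Pi_j=e^{\ii(Y_1+\dots+Y_j)}$, we have the identity
\begin{equation}\label{eq:identity}
\Pi_j-\Pi_{j-1}
=\Pi_{j-2}\Delta_j+\Pi_{j-3}\Delta_{j-1}\Delta_j+\Pi_{j-3}\Delta_{j-2}\Delta_{j-1}\Delta_j .
\end{equation}
On taking expectations, the first two terms factorize and the third is negligible. Solving
the resulting recursion gives both central limit theorems. The same recursion, applied to
$Y_j^2$, gives a law of large numbers. This settles the bootstrap as well, because its
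conditional characteristic function is the explicit expression
$\Pi_m^{-1}(1+m^{-1}\sum_j\Delta_j)^m$. Mixing is only ever applied to bounded variables, so
that the trade-off between moments and mixing rates in BS disappears.

The ingredients have classical origins. Recursions in the variables $e^{\ii Y_j}-1$ were
developed by \citet{Hei82} for exactly $1$-dependent sequences, and our use of
\eqref{eq:identity} is a truncated form of his method. That bootstrap consistency for a mean
hinges on a law of large numbers for the squares goes back to \citet{BicFre81} and
\citet{Sin81}; see \citet{TewPolNor19} for the block bootstrap. Decoupling maxima by
deleting short gaps is the device of \citet{Lea83}. Finally, our overlap count is a rigorous
version, for all $k\ge2$, of the heuristic that BS give for $k=2$ in Section~D of their
supplement. No result from these papers is used in the proofs. We rely only on textbook
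facts about weak convergence and characteristic functions, on max-stability, and on the
covariance inequality \eqref{eq:ibragimov} for bounded variables.

Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:cov} treats the covariances,
and Section~\ref{sec:boot} states the theorem and compares it with the version in BS.
After the conclusion in Section~\ref{sec:conclusion}, the conditions on the test functions
are listed in Section~\ref{sec:conditions}. Appendix~\ref{sec:proofs} contains the proofs
and Appendix~\ref{sec:aux} two lemmas. We write $\weak$ for weak convergence. Operations on
vectors, and inequalities between them, are componentwise.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Model assumptions}

The first condition is Condition~2.1 of BS.

\begin{condition}[Domain of attraction]\label{cond:mda}
The $\R^d$-valued time series $(\bm X_t)_{t\in\Z}$ is strictly stationary and has continuous
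margins. For some $\bm a_r\in(0,\infty)^d$, $\bm b_r\in\R^d$ and $\bm\gamma\in\R^d$, and for
all $\lambda>0$,
\[
\frac{\bm a_{\flo{\lambda r}}}{\bm a_r}\to\lambda^{\bm\gamma},\qquad
\frac{\bm b_{\flo{\lambda r}}-\bm b_r}{\bm a_r}\to\frac{\lambda^{\bm\gamma}-1}{\bm\gamma},\qquad
\frac{\max(\bm X_1,\dots,\bm X_r)-\bm b_r}{\bm a_r}\weak\bm Z\sim G
\]
as $r\to\infty$. Here $G$ is an extreme-value distribution function whose margins are
standard GEV with shape parameters $\bm\gamma$, and quotients by a vanishing coordinate of
$\bm\gamma$ are defined by continuity.
\end{condition}

Such a function $G$ is continuous and max-stable \citep[Section~5.4]{Res87}, that is,
\begin{equation}\label{eq:maxstable}
G\Big(\lambda^{-\bm\gamma}\bm x+\frac{\lambda^{-\bm\gamma}-1}{\bm\gamma}\Big)=G(\bm x)^\lambda,
\qquad \bm x\in\R^d,\ \lambda>0 .
\end{equation}
In particular, every power $G^\lambda$ is a distribution function.

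For sigma-fields $\mathcal F_1,\mathcal F_2$, let $\alpha(\mathcal F_1,\mathcal F_2)$ be the
supremum of $|\Prob(F_1\cap F_2)-\Prob(F_1)\Prob(F_2)|$ over $F_1\in\mathcal F_1$ and
$F_2\in\mathcal F_2$. If $\eta_1,\eta_2$ are bounded complex variables, measurable with
respect to $\mathcal F_1,\mathcal F_2$, then
\begin{equation}\label{eq:ibragimov}
|\Exp[\eta_1\eta_2]-\Exp[\eta_1]\Exp[\eta_2]|
\le16\,\|\eta_1\|_\infty\|\eta_2\|_\infty\,\alpha(\mathcal F_1,\mathcal F_2);
\end{equation}
this is Theorem~17.2.1 of \citet{IbrLin71}, applied to real and imaginary parts. Put
$\alpha(\ell)=\alpha(\sigma(\bm X_t:t\le0),\sigma(\bm X_t:t\ge\ell))$.

\begin{condition}[Block size and mixing]\label{cond:mix}
As $n\to\infty$, the block size $r=r_n$ satisfies $r\to\infty$, $n/r\to\infty$ and
$(n/r)\,\alpha(r)\to0$.
\end{condition}

Since $\alpha$ is non-increasing, it follows that $\alpha(\ell)\to0$ as $\ell\to\infty$.

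\subsection{Empirical means of sliding and circular block maxima}

Fix $k\in\N$. Like BS, we consider sample sizes for which $m=n/(kr)$ is an integer, and cut
$\{1,\dots,n\}$ into the blocks $I_j=\{(j-1)kr+1,\dots,jkr\}$, $1\le j\le m$. For finite
$A\subset\Z$, let
\[
\bm Z_A=\frac{\max_{t\in A}\bm X_t-\bm b_r}{\bm a_r},\qquad \bm Z_\emptyset=-\bm\infty .
\]
For $s\in I_j$, let $A_s^{[\sbl]}=\{s,\dots,s+r-1\}$, and let $A_s^{[\cbl]}\subset I_j$ be the
same set reduced modulo $kr$. The rescaled sliding ($\bullet=\sbl$) and circular
($\bullet=\cbl$) block maxima are $\bm Z^{[\bullet]}_{r,s}=\bm Z_{A_s^{[\bullet]}}$,
$1\le s\le n$. As in BS, the sliding ones use $r-1$ observations beyond time $n$. By a
\emph{window} we mean a translate of one of the sets
\begin{equation}\label{eq:windows}
V_t=\{1,\dots,t\}\cup\{(k-1)r+t+1,\dots,kr\},\qquad 1\le t\le r .
\end{equation}
Every $A_s^{[\bullet]}$ is a window, and every window consists of $r$ points in at most two
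intervals.

For $\bm h=(h_1,\dots,h_q)^\top\colon\R^d\to\R^q$, the statistics of interest are
\[
\bar\Gb_{n,r}^{[\bullet]}\bm h
=\frac1{\sqrt{nr}}\sum_{s=1}^n\big\{\bm h(\bm Z^{[\bullet]}_{r,s})-\Exp\bm h(\bm Z^{[\bullet]}_{r,s})\big\},
\qquad
\Gb_{n,r}^{[\bullet]}\bm h
=\frac1{\sqrt{nr}}\sum_{s=1}^n\big\{\bm h(\bm Z^{[\bullet]}_{r,s})-\Exp\bm h(\bm Z)\big\}.
\]
We assume that $\bm h$ is almost surely continuous at $\bm Z$ and that the variables
$\bm h(\bm Z_A)$, $A$ a window, have bounded moments of some order greater than two; see
Condition~\ref{cond:int}. The limiting covariance matrix will be
\[
\Sigma_{\bm h}=2\int_0^1\Cov\big(\bm h(\bm Z_{1,\xi}),\bm h(\bm Z_{2,\xi})\big)\diff\xi,
\]
where, for $\xi\in[0,1]$ and with $0^0=1$, the pair $(\bm Z_{1,\xi},\bm Z_{2,\xi})$ has
distribution function
\[
G_\xi(\bm x,\bm y)=G(\bm x)^\xi\,G(\bm y)^\xi\,G(\bm x\wedge\bm y)^{1-\xi}.
\]
Both components have law $G$. They coincide for $\xi=0$ and are independent for $\xi=1$.

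\section{Covariances of circular and sliding block maxima}\label{sec:cov}

In this section, Conditions~\ref{cond:mda} and~\ref{cond:mix} are in force, and $f$ is a
real-valued function satisfying Condition~\ref{cond:int}. Write
\[
\kappa(\xi)=\Cov\big(f(\bm Z_{1,\xi}),f(\bm Z_{2,\xi})\big),\qquad
\sigma^2=2\int_0^1\kappa(\xi)\diff\xi,\qquad
\tau=\frac1k\int_0^1\xi\,\kappa(\xi)\diff\xi .
\]
Note that $\kappa(0)=\Var f(\bm Z)$ and $\kappa(1)=0$. One statement covers all pairs of
windows, whether they are sliding or circular and wherever they lie.

\begin{proposition}[Only the overlap matters]\label{prop:overlap}
\textup{(a)} If $A_n,B_n$ are windows with $|A_n\setminus B_n|/r\to\xi$, then
$(\bm Z_{A_n},\bm Z_{B_n})\weak G_\xi$.

\noindent\textup{(b)} The function $\kappa$ is continuous and non-negative, and, uniformly in
all windows $A,B$,
\[
\Cov\big(f(\bm Z_A),f(\bm Z_B)\big)=\kappa(|A\setminus B|/r)+o(1).
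\]
In particular, $\sigma^2>0$ unless $f(\bm Z)$ is almost surely constant.
\end{proposition}

The statistic $\bar\Gb_{n,r}^{[\bullet]}f$ is the sum of the $m$ block sums
\begin{equation}\label{eq:Y}
Y_j^{[\bullet]}=\frac1{\sqrt{nr}}\sum_{s\in I_j}
\big\{f(\bm Z^{[\bullet]}_{r,s})-\Exp f(\bm Z^{[\bullet]}_{r,s})\big\},\qquad 1\le j\le m,
\end{equation}
whose second moments can now be found by counting.

\begin{proposition}[Second moments of the block sums]\label{prop:moments}
For $k\ge2$,
\[
\Big(m\Exp\big[(Y_1^{[\bullet]})^2\big],\ m\Exp\big[Y_1^{[\bullet]}Y_2^{[\bullet]}\big]\Big)\to
\begin{cases}
(\sigma^2,\ 0),&\bullet=\cbl,\\
(\sigma^2-2\tau,\ \tau),&\bullet=\sbl.
\end{cases}
\]
\end{proposition}

\section{Bootstrapping circular block maxima}\label{sec:boot}

Draw $m$ of the $m$ blocks uniformly with replacement, independently of the time series, and
let $W_j$ be the number of times that block $j$ is drawn. The bootstrap statistic is
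\[
\hat\Gb_{n,r}^{[\cbl],*}\bm h
=\frac1{\sqrt{nr}}\sum_{j=1}^m(W_j-1)\sum_{s\in I_j}\bm h(\bm Z^{[\cbl]}_{r,s}).
\]
Let $\Xc_n=(\bm X_1,\dots,\bm X_n)$. Denote by $d_w$ any metric for weak convergence on
$\R^q$, and by $d_K$ the Kolmogorov metric, that is, the uniform distance between
distribution functions.

\begin{theorem}[Consistency of the circular bootstrap]\label{theo:main}
Assume Conditions~\ref{cond:mda} and~\ref{cond:mix}, let $k\ge2$, and let $\bm h$ satisfy
Condition~\ref{cond:int}. Then, for $\bullet\in\{\sbl,\cbl\}$,
\begin{equation}\label{eq:main-weak}
\bar\Gb_{n,r}^{[\bullet]}\bm h\weak\Nc_q(\bm0,\Sigma_{\bm h}),\qquad
d_w\Big(\Lc\big(\hat\Gb_{n,r}^{[\cbl],*}\bm h\mid\Xc_n\big),\,\Nc_q(\bm0,\Sigma_{\bm h})\Big)=o_\Prob(1).
\end{equation}
If none of $h_1(\bm Z),\dots,h_q(\bm Z)$ is almost surely constant, then also
\begin{equation}\label{eq:main}
d_K\Big(\Lc\big(\hat\Gb_{n,r}^{[\cbl],*}\bm h\mid\Xc_n\big),\,
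\Lc\big(\bar\Gb_{n,r}^{[\bullet]}\bm h\big)\Big)=o_\Prob(1).
\end{equation}
In these statements, $\bar\Gb_{n,r}^{[\sbl]}$ may be replaced by $\Gb_{n,r}^{[\sbl]}$ under
the bias Condition~\ref{cond:bias}\textup{(a)}, and $\bar\Gb_{n,r}^{[\cbl]}$ by
$\Gb_{n,r}^{[\cbl]}$ under Condition~\ref{cond:bias}\textup{(a)} and~\textup{(b)}.
\end{theorem}

The matrix $\Sigma_{\bm h}$ may be singular. The theorem results from inserting
Proposition~\ref{prop:moments} into the next statement, in which extremes play no role. Call
a triangular array of real variables $Y_1,\dots,Y_m$, with $m=m_n\to\infty$ and the row index
$n$ suppressed, \emph{nearly $1$-dependent} if each row is strictly stationary and
\[
\max_{1\le j\le m-2}\alpha\big(\sigma(Y_1,\dots,Y_j),\,\sigma(Y_{j+2},\dots,Y_m)\big)=o(1/m).
\]
Let $W_1,\dots,W_m$ be as above and independent of the array, and write $\Exp^*$ for the
expectation with respect to these weights alone.

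\begin{proposition}[Resampling a nearly $1$-dependent array]\label{prop:array}
Let $Y_1,\dots,Y_m$ be nearly $1$-dependent and centered. Suppose that, for some
$v,w\in\R$ and $p\in(2,3]$,
\[
m\Exp[Y_1^2]\to v,\qquad m\Exp[Y_1Y_2]\to w,\qquad m\Exp|Y_1|^p\to0 .
\]
Then $S=\sum_jY_j$ and $S^*=\sum_j(W_j-1)Y_j$ satisfy, for every $t\in\R$,
\[
\Exp e^{\ii tS}\to e^{-t^2(v+2w)/2},\qquad \Exp^*e^{\ii tS^*}=e^{-t^2v/2}+o_\Prob(1).
\]
\end{proposition}

Thus resampling reproduces $v$ and misses $2w$. Closing the blocks to circles makes $w$
vanish without changing $v+2w$.

\begin{remark}[Comparison with the original statement]\label{rem:compare}
Theorem~4.1 of BS consists of \eqref{eq:main} and its two variants with
$\Gb_{n,r}^{[\bullet]}$. It assumes $(n/r)^{1+\omega}\alpha(r)\to0$ for some $\omega>0$,
moments of order $2+\nu$ with $\nu>2/\omega$, and two further mixing conditions involving an
intermediate sequence $\ell_n=o(r)$. Here, $(n/r)\alpha(r)\to0$ and an arbitrary $\nu>0$
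suffice.

Two requirements are explicit here and tacit there. First, passing from weak convergence to
$d_K$ needs a continuous limiting distribution function, which is why constant $h_j(\bm Z)$
are excluded in \eqref{eq:main}. Second, the continuous mapping theorem needs $\bm h$ to be
continuous almost everywhere for the law of $\bm Z$, whereas BS refer to Lebesgue measure.
Their formulation implies ours whenever $G$ has a density, and hence always for $d=1$. The
original proof uses both requirements, and \eqref{eq:main} is false if either is dropped;
see the end of Appendix~\ref{sec:proofs}.
\end{remark}

\begin{remark}[Disjoint blocks and naive resampling]
The same proof explains Remarks~4.2 and~4.3 of BS. For $k=1$, every circular window in $I_j$
equals $I_j$, so that we are resampling disjoint block maxima. The block sums are again
nearly $1$-dependent, with $(v,w)=(\kappa(0),0)$ by Proposition~\ref{prop:overlap}. Hence
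Theorem~\ref{theo:main} holds for $\bullet=\cbl$ with $\Cov(\bm h(\bm Z))$ in place of
$\Sigma_{\bm h}$. For $k\ge2$, resampling the sliding block sums $Y_j^{[\sbl]}$ produces the
limiting variance $\sigma^2-2\tau$, which is too small unless $f(\bm Z)$ is constant.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Consistency of the circular block maxima bootstrap comes down to a count of overlaps and the
identity \eqref{eq:identity}. Extreme value theory enters only through
Proposition~\ref{prop:overlap}. The argument therefore applies to any statistic of a window
that has bounded moments of some order greater than two and whose covariances are
asymptotically determined by the overlap, in the sense of that proposition. A natural
candidate is given by the two largest observations in a window, for which \citet{BucHau25}
examine the circular bootstrap by simulation.

\section{Appendix: Integrability and bias conditions}\label{sec:conditions}

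Recall the sets $V_t$ from \eqref{eq:windows}, and note that $V_r=\{1,\dots,r\}$.

\begin{condition}[Integrability]\label{cond:int}
The function $\bm h\colon\R^d\to\R^q$ is measurable and almost surely continuous at $\bm Z$,
and, for some $\nu>0$,
\[
\limsup_{r\to\infty}\max_{1\le t\le r}\Exp\|\bm h(\bm Z_{V_t})\|^{2+\nu}<\infty .
\]
\end{condition}

\begin{condition}[Negligible bias]\label{cond:bias}
As $n\to\infty$,
\begin{align*}
\text{(a)}\qquad \bm B_n&:=\sqrt{\frac nr}\,\big\{\Exp\bm h(\bm Z_{V_r})-\Exp\bm h(\bm Z)\big\}\to\bm0,\\
\text{(b)}\qquad \bm C_n&:=\sqrt{\frac nr}\,\frac1r\sum_{t=1}^{r-1}
\big\{\Exp\bm h(\bm Z_{V_t})-\Exp\bm h(\bm Z_{V_r})\big\}\to\bm0 .
\end{align*}
\end{condition}

The moment bound is Condition~9.1(b) of BS. In the notation of their Conditions~9.2 and~9.3,
part~(a) reads $\bm B_{\bm h}=\bm0$, and part~(b) follows from their assumption
$\bm D_{\bm h,k}=\bm E_{\bm h}=\bm0$, because $\bm C_n$ is the sum of the two sequences that
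define these limits.

\appendix

\section{Proofs}\label{sec:proofs}

Decreasing $\nu$ if necessary, we may assume that $p=2+\nu\in(2,3]$. By stationarity, the
moment bound in Condition~\ref{cond:int} holds uniformly over all windows.

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
(a) Condition~\ref{cond:mda}, the continuity of $G$ and \eqref{eq:maxstable} give, for
$\bm z\in\R^d$ and $\lambda>0$,
\begin{equation}\label{eq:interval}
\Prob\big(\bm Z_{\{1,\dots,\flo{\lambda r}\}}\le\bm z\big)
=G\Big(\frac{\bm a_r\bm z+\bm b_r-\bm b_{\flo{\lambda r}}}{\bm a_{\flo{\lambda r}}}\Big)+o(1)
\to G(\bm z)^\lambda .
\end{equation}
Fix $\bm x,\bm y\in\R^d$, and let $F_n=\{\bm Z_{A_n}\le\bm x,\ \bm Z_{B_n}\le\bm y\}$. Every
window contains an interval of at least $r/2$ points. So, if $G(\bm x)G(\bm y)=0$, then
$\Prob(F_n)\to0=G_\xi(\bm x,\bm y)$ by \eqref{eq:interval}.

Let $G(\bm x)G(\bm y)>0$. Then $G(\bm x\wedge\bm y)>0$ too, since
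$G^\lambda(\bm x\wedge\bm y)\ge G^\lambda(\bm x)+G^\lambda(\bm y)-1>0$ for small
$\lambda>0$. For $\bm z\in\{\bm x,\bm y,\bm x\wedge\bm y\}$, the probability in
\eqref{eq:interval} is monotone in $\lambda\in[0,1]$ and its limit is continuous, so the
convergence is uniform. By stationarity,
\begin{equation}\label{eq:uniform}
\Prob(\bm Z_J\le\bm z)=G(\bm z)^{|J|/r}+o(1)\quad
\text{uniformly in all intervals $J\subset\Z$ with $|J|\le r$.}
\end{equation}
The event $F_n$ imposes the threshold $\bm x$ on $A_n\setminus B_n$, the threshold $\bm y$ on
$B_n\setminus A_n$, and the threshold $\bm x\wedge\bm y$ on $A_n\cap B_n$. The two windows
have at most eight endpoints, so these three sets split into at most seven disjoint
intervals $J_l$ in total, with thresholds $\bm z_l$, say. Let $J_l'$ be what remains of $J_l$
after deleting its last $\ell=\flo{\sqrt r}$ points (nothing, if $|J_l|\le\ell$). By
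\eqref{eq:uniform}, the deleted points respect their thresholds with probability $1-o(1)$.
The sets $J_l'$ are more than $\ell$ apart, and $\alpha(\ell)\to0$. Splitting them off from
left to right, and using \eqref{eq:uniform} again, we obtain
\[
\Prob(F_n)=\prod_l\Prob(\bm Z_{J_l'}\le\bm z_l)+o(1)=\prod_lG(\bm z_l)^{|J_l|/r}+o(1).
\]
As $|A_n\setminus B_n|=|B_n\setminus A_n|=r-|A_n\cap B_n|$, the last product tends to
$G_\xi(\bm x,\bm y)$.

(b) By the continuous mapping theorem and Fatou's lemma, $\Exp|f(\bm Z)|^p<\infty$. Suppose
that $(\bm U_n,\bm U_n')\weak G_\xi$ and that $f(\bm U_n)$ and $f(\bm U_n')$ are eventually
bounded in $L^p$. Since both margins of $G_\xi$ are $G$, the continuous mapping theorem and
uniform integrability yield $\Cov(f(\bm U_n),f(\bm U_n'))\to\kappa(\xi)$.

Applied to $(\bm U_n,\bm U_n')\sim G_{\xi_n}$ with $\xi_n\to\xi$, this shows that $\kappa$ is
continuous. Applied to the pairs in~(a), it shows that
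$\Cov(f(\bm Z_{A_n}),f(\bm Z_{B_n}))-\kappa(|A_n\setminus B_n|/r)\to0$ along any subsequence
on which $|A_n\setminus B_n|/r$ converges. Uniformity follows from the compactness of
$[0,1]$.

Finally, for $0<\xi<1$, take independent $\bm U,\bm U'\sim G^\xi$ and
$\bm U''\sim G^{1-\xi}$, as BS do in their Lemma~C.4. Then
$(\bm U\vee\bm U'',\bm U'\vee\bm U'')\sim G_\xi$, and conditioning on $\bm U''$ gives
$\kappa(\xi)=\Var(\Exp[f(\bm U\vee\bm U'')\mid\bm U''])\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Since $m/(nr)=1/(kr^2)$, Proposition~\ref{prop:overlap}(b) gives
\[
m\Exp\big[Y_1^{[\bullet]}Y_j^{[\bullet]}\big]
=\frac1{kr^2}\sum_{s\in I_1}\sum_{t\in I_j}
\kappa\big(|A_s^{[\bullet]}\setminus A_t^{[\bullet]}|/r\big)+o(1),\qquad j=1,2 .
\]
Disjoint windows contribute $\kappa(1)=0$. Consider $r$ consecutive points, either on the
line or on a circle of $kr\ge2r$ points. In both cases, this set meets exactly $2r-1$ of its
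shifts, namely those by $l$ with $|l|<r$, and the shift by $l$ contributes $\kappa(|l|/r)$.

In the circular case, all these shifts stay in the same block. Hence the double sum vanishes
for $j=2$, while for $j=1$ we get $r^{-1}\sum_{|l|<r}\kappa(|l|/r)\to\sigma^2$. In the
sliding case, the equation $t-s=l$ has $kr-|l|$ solutions in $I_1\times I_1$ and
$\max(l,0)$ solutions in $I_1\times I_2$. For $j=1$ and $j=2$, respectively, we get
\[
\frac1r\sum_{|l|<r}\Big(1-\frac{|l|}{kr}\Big)\kappa(|l|/r)\to\sigma^2-2\tau,
\qquad
\frac1r\sum_{l=1}^{r-1}\frac l{kr}\,\kappa(l/r)\to\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix $\bm u\in\R^q$ and put $f=\bm u^\top\bm h$, so that
$\sigma^2=\bm u^\top\Sigma_{\bm h}\bm u$. The block sums \eqref{eq:Y} are stationary and
centered. Those with index at most $j$ involve only times $t<jkr+r$, and those with index at
least $j+2$ only times $t>(j+1)kr$. As $k\ge2$ and $\alpha(r)=o(1/m)$, they are nearly
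$1$-dependent. By Minkowski's inequality, their $L^p$-norm is
$O(kr/\sqrt{nr})=O(m^{-1/2})$, whence $m\Exp|Y_1^{[\bullet]}|^p\to0$. Moreover,
\[
\bar\Gb_{n,r}^{[\bullet]}f=\sum_{j=1}^mY_j^{[\bullet]},\qquad
\hat\Gb_{n,r}^{[\cbl],*}f=\sum_{j=1}^m(W_j-1)Y_j^{[\cbl]},
\]
the latter because all blocks have the same centering and $\sum_j(W_j-1)=0$. By
Proposition~\ref{prop:moments}, we have $v+2w=\sigma^2$ for both kinds of maxima, and
$v=\sigma^2$ for the circular ones. Proposition~\ref{prop:array} therefore yields
\[
\Exp\exp\big(\ii\bm u^\top\bar\Gb_{n,r}^{[\bullet]}\bm h\big)\to e^{-\bm u^\top\Sigma_{\bm h}\bm u/2},
\qquad
\Exp^*\exp\big(\ii\bm u^\top\hat\Gb_{n,r}^{[\cbl],*}\bm h\big)
=e^{-\bm u^\top\Sigma_{\bm h}\bm u/2}+o_\Prob(1).
\]
Now \eqref{eq:main-weak} follows from L\'evy's continuity theorem and its version for random
measures, Lemma~\ref{lem:levy}.

If no $h_j(\bm Z)$ is constant, the diagonal of $\Sigma_{\bm h}$ is positive by
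Proposition~\ref{prop:overlap}(b). The normal limit then has continuous margins, and hence a
continuous distribution function. By Lemma~\ref{lem:levy}, both convergences hold in $d_K$,
and the triangle inequality gives \eqref{eq:main}.

Finally, $(k-1)r+1$ of the circular windows in $I_1$ are intervals, and the others are
$V_1,\dots,V_{r-1}$. Consequently,
$\Gb_{n,r}^{[\sbl]}\bm h=\bar\Gb_{n,r}^{[\sbl]}\bm h+\bm B_n$ and
$\Gb_{n,r}^{[\cbl]}\bm h=\bar\Gb_{n,r}^{[\cbl]}\bm h+\bm B_n+\bm C_n/k$. Under the stated
bias conditions, these statistics have the same normal limit, which proves the last
assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:array}]
Replacing $Y_j$ by $tY_j$, it suffices to prove each assertion for $t=1$. Put
$\Delta_j=e^{\ii Y_j}-1$ and $R(y)=e^{\ii y}-1-\ii y+y^2/2$, so that
$|R(y)|\le\min(y^2,|y|^3)\le|y|^p$.

\emph{The sum.} We have $|\Delta_1|^3\le\min(2,|Y_1|)^3\le2|Y_1|^p$ and
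\[
\Delta_j=\ii Y_j-Y_j^2/2+R(Y_j),\qquad
\Delta_1\Delta_2=-Y_1Y_2+R(Y_1+Y_2)-R(Y_1)-R(Y_2).
\]
Hence $m\Exp\Delta_1\to-v/2$, $m\Exp[\Delta_1\Delta_2]\to-w$ and $m\Exp|\Delta_1|^3\to0$.
Lemma~\ref{lem:product} gives the first assertion. Since it holds for all $t$, we also have
$S=O_\Prob(1)$.

\emph{The sum of squares.} Fix $\lambda\in\R$. The array $(\lambda Y_j^2)$ is nearly
$1$-dependent as well; put $\Delta_j'=e^{\ii\lambda Y_j^2}-1$. For real $x$, both
$|e^{\ii x}-1-\ii x|$ and $|e^{\ii x}-1|^2$ are at most $\min(x^2,2|x|)\le2|x|^{p/2}$. Hence
$m\Exp\Delta_1'\to\ii\lambda v$ and $m\Exp|\Delta_1'|^2\to0$. The latter implies
$m\Exp[\Delta_1'\Delta_2']\to0$ and $m\Exp|\Delta_1'|^3\to0$. By Lemma~\ref{lem:product},
$\Exp\exp(\ii\lambda\sum_jY_j^2)\to e^{\ii\lambda v}$ for every $\lambda$, that is,
$\sum_jY_j^2=v+o_\Prob(1)$.

\emph{The bootstrap.} Since $\Exp\sum_j|R(Y_j)|\le m\Exp|Y_1|^p\to0$, the preceding two
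steps show that
\[
T:=\sum_{j=1}^m\Delta_j=\ii S-v/2+o_\Prob(1)=O_\Prob(1).
\]
Given the array, $S^*+S$ is a sum of $m$ independent uniform draws from $Y_1,\dots,Y_m$. As
$(1+z/m)^m\to e^z$ uniformly on bounded subsets of $\mathbb C$,
\[
\Exp^*e^{\ii S^*}=e^{-\ii S}\Big(1+\frac Tm\Big)^m=e^{T-\ii S}+o_\Prob(1)=e^{-v/2}+o_\Prob(1).\qedhere
\]
\end{proof}

\begin{proof}[Counterexamples for Remark~\ref{rem:compare}]
Let $(X_t)$ be independent standard Cauchy variables, and let $n=kr^2$. All mixing conditions
are trivially met, and Condition~\ref{cond:mda} holds with $a_r=b_r=r/\pi$ and $\gamma=1$.
The function $h(z)=\bm1(z<-1)$ is bounded and has a single discontinuity, and $h(Z)=0$
almost surely. For each window $A$, we have $h(Z_A)=\bm1(\max_{t\in A}X_t<0)$, which has
mean $2^{-r}$. So, with probability at least $1-2n2^{-r}\to1$, the function $h$ vanishes at
all sliding and circular maxima. On that event, the bootstrap law is the point mass at $0$,
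while $\bar\Gb_{n,r}^{[\bullet]}h=-\sqrt{n/r}\,2^{-r}<0$. The distance in \eqref{eq:main}
thus tends to $1$ in probability.

Next, consider the bivariate series $(X_t,X_t+1)$, with the same norming constants in both
coordinates. Its limit is $\bm Z=(Z,Z)$. The bounded function
$\tilde h(z_1,z_2)=h(z_1)+\bm1(z_1=z_2>0)$ is continuous Lebesgue-almost everywhere, and
$\tilde h(\bm Z)=\bm1(Z>0)$ is not constant. But the two coordinates of every rescaled
maximum differ by $\pi/r$. All statistics are therefore the same as in the first example,
and the distance again tends to $1$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\begin{lemma}[Product formula]\label{lem:product}
Let $Y_1,\dots,Y_m$ be nearly $1$-dependent, and put $\Delta_j=e^{\ii Y_j}-1$. If
$m\Exp\Delta_1\to\theta_1$, $m\Exp[\Delta_1\Delta_2]\to\theta_2$ and
$m\Exp|\Delta_1|^3\to0$, where $\theta_1,\theta_2\in\mathbb C$, then
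\[
\Exp e^{\ii(Y_1+\dots+Y_m)}\to e^{\theta_1+\theta_2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_0=1$, $\Pi_j=\Pi_{j-1}(1+\Delta_j)$ and $\varphi_j=\Exp\Pi_j$. Note that
$|\Pi_j|=1$ and $|\Delta_j|\le2$. For $j\ge3$, multiplying
$\Pi_{j-1}=\Pi_{j-2}+\Pi_{j-3}(1+\Delta_{j-2})\Delta_{j-1}$ by $\Delta_j$ gives
\eqref{eq:identity}. Take expectations in that identity. In each of the first two terms, one
index is skipped between the factor $\Pi$ and the factors $\Delta$, so the expectation
factorizes up to $o(1/m)$ by \eqref{eq:ibragimov}. By H\"older's inequality, the third term
contributes at most $\Exp|\Delta_1|^3=o(1/m)$. Hence, uniformly in $3\le j\le m$,
\[
\varphi_j-\varphi_{j-1}=\frac{\theta_1}m\,\varphi_{j-2}+\frac{\theta_2}m\,\varphi_{j-3}+o(1/m).
\]
Together with $\varphi_1-\varphi_0=\Exp\Delta_1$ and
$\varphi_2-\varphi_1=\Exp\Delta_1+\Exp[\Delta_1\Delta_2]$, this shows that all increments of
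$(\varphi_j)$ are uniformly $O(1/m)$. We may thus replace $\varphi_{j-2}$ and $\varphi_{j-3}$
by $\varphi_{j-1}$ on the right-hand side. With $\theta=\theta_1+\theta_2$, we obtain
$\varphi_j=(1+\theta/m)\varphi_{j-1}+o(1/m)$, again uniformly. Since
$|1+\theta/m|^j\le e^{|\theta|}$ for $j\le m$, iteration yields
$\varphi_m=(1+\theta/m)^{m-2}\varphi_2+o(1)\to e^\theta$.
\end{proof}

The last lemma is standard; we include the proof for completeness.

\begin{lemma}[Continuity theorem in probability]\label{lem:levy}
Let $\mu_n$ be random probability measures on $\R^q$, and let $\mu$ be a fixed one, with
characteristic functions $\psi_n$ and $\psi$. If $\psi_n(\bm u)=\psi(\bm u)+o_\Prob(1)$ for
every $\bm u$, then $d_w(\mu_n,\mu)=o_\Prob(1)$. If $\mu$ has a continuous distribution
function, then also $d_K(\mu_n,\mu)=o_\Prob(1)$.
\end{lemma}

\begin{proof}
By Fubini's theorem and dominated convergence,
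$\rho_n=\int|\psi_n(\bm u)-\psi(\bm u)|\,e^{-\|\bm u\|^2/2}\diff\bm u$ tends to $0$ in mean.
So every subsequence has a further subsequence along which $\rho_n\to0$ almost surely. Fix
an outcome for which this holds. By Fourier inversion, the densities of
$\mu_n*\Nc_q(\bm0,I)$ converge pointwise to that of $\mu*\Nc_q(\bm0,I)$. By Scheff\'e's
lemma, the characteristic functions of these convolutions converge too, so that
$\psi_n\to\psi$ everywhere. L\'evy's theorem gives $\mu_n\weak\mu$. Finally, weak convergence
to a continuous distribution function is uniform \citep[Lemma~2.11]{Van98}.
\end{proof}

\end{document}
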